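# Linearizing Graphs for Rewritability into Conjunctive Two-Way Regular Path Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether an ontology-mediated query is equivalent to a union of conjunctive two-way regular path queries (UC2RPQ), and that a rewriting can be computed when one exists. Here, the ontology may be any $\mathcal{ALCHI}$ ontology and the query any union of conjunctive queries. The same holds for monadic disjunctive Datalog, and for every query given both in Datalog and in monadic second-order logic, such as a regular query. Additionally, the problem is EXPTIME-hard and in 2EXPTIME for Horn-$\mathcal{ALCHI}$ atomic queries, and it is TOWER-complete for nested monadically defined queries.

The main tool is *linearization*, which replaces a part of a graph by the walks between its boundary vertices. A query with witnesses of bounded treewidth fails to be rewritable exactly when some witness has a repeatable part that cannot be linearized. For disjunctive programs, we show that rewritability itself forces a computable bound on the treewidth.

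## 1. Introduction

We consider *rewritability into unions of conjunctive two-way regular path queries* (UC2RPQs): given a recursive query on labelled graphs, decide whether some UC2RPQ has the same answers on all graphs. UC2RPQs join paths specified by regular expressions, and they belong to the navigational core of the standard GQL. A rewriting therefore lets a graph database system evaluate a query that was written with rules or with an ontology.

For neighbouring target languages, much is known. Rewritability into unions of conjunctive queries (UCQs) is decidable for monadic Datalog [CGKV88], for Horn description logics [BLW13], for monadic disjunctive Datalog [FKL19], and for UC2RPQs themselves [BFR19]. Rewritability into Datalog is decidable for Boolean monadic disjunctive Datalog [MNPW21], and rewritability into linear Datalog is decidable for $\mathcal{EL}$ [LS22].

With path queries as the target, the known positive results are sufficient conditions. Dimartino et al. [DCPW25] and Löhnert et al. [LAOO25] restrict conjunction and inverse roles in the ontology. Arpasi, Bednarczyk and Ortiz [ABO26] stratify $\mathcal{ELI}$ and rewrite into nested path queries. Carral, Gruson and Manière [CGM26] raise the question of which rule queries can be rewritten into GQL, and prove that Horn-$\mathcal{ALCHI}$ atomic queries with a stratified automaton are UC2RPQ-rewritable. Their condition is not necessary (Example 2.1). To our knowledge, neither a characterization of UC2RPQ-rewritability nor a decision procedure was known, even for $\mathcal{ELI}$ and atomic queries.

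This paper gives both. Rewritability is decidable, and a rewriting is computable, for the following inputs:

- queries given both in Datalog and in monadic second-order logic (MSO), including monadic Datalog and regular queries (Corollary 4.8);
- monadic disjunctive Datalog, and hence $\mathcal{ALCHI}$ ontologies with UCQs (Corollary 5.2).

The results hold whether or not the target may use inverse roles and vertex tests inside its regular expressions.

The difficulty is that a rewriting need not follow the rules of the given query. One path atom can enter and leave unboundedly many branches of a derivation, and what a rule checks in a side branch may be checked on the path itself. We therefore work with graphs rather than derivations. We measure a graph by the least number of vertices that must be joined by walks in order to witness the query. Rewritability is boundedness of this measure (Proposition 3.3). A smallest witness that is still large contains a repeatable part whose walks cannot replace it. We call this configuration a *pump*, and we show that pumps are the only obstacle to rewritability (Theorem 4.6).

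The search for a pump needs a bound on the treewidth of witnesses. A Datalog program supplies one, but a disjunctive program may have none. We show that a rewritable disjunctive program always has a computable bound (Theorem 5.1). Finally, we give complexity bounds for Horn-$\mathcal{ALCHI}$ atomic queries (Corollary 6.1) and for nested monadically defined queries (Corollary 6.2).

### Outline

Section 2 fixes notation. Section 3 defines linearization, and Section 4 derives the characterization and the algorithm. Section 5 adds disjunction. Section 6 treats complexity. Section 7 proves the treewidth bound used in Section 5. Section 8 discusses related and future work.

## 2. Preliminaries

### Graphs with interfaces

Fix a finite signature $\sigma$ of *labels* (unary symbols) and *roles* (binary symbols). A *graph* is a finite non-empty $\sigma$-structure. A graph with *$(p,q)$-interface* also has a $p$-tuple of *sources* and a $q$-tuple of *targets*, with repetitions allowed. Its other vertices are *inner*. Homomorphisms preserve interfaces, and $G\to H$ means that one exists. Treewidth ignores the interface.

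The *series composition* $GH$ is the disjoint union of $G$ and $H$ in which the $i$-th target of $G$ is identified with the $i$-th source of $H$. It has the sources of $G$ and the targets of $H$.

For $d\ge1$, a *$d$-ary query* is a class $Q$ of graphs with $(d,0)$-interface that is closed under homomorphisms. The sources form the answer tuple. A Boolean query is treated as a unary query that ignores its source. We say that $Q$ has *witnesses of treewidth $k$* if for every $G\in Q$ there is $H\in Q$ of treewidth at most $k$ with $H\to G$.

A *context* for a graph $D$ with $(p,q)$-interface is a graph $K$ with $(d,p+q)$-interface. The graph $K[D]$ is obtained by identifying the targets of $K$ with the sources and targets of $D$. It has $(d,0)$-interface.

### 2.1. Path queries

Let $\Delta$ consist of the letters $r$ and $r^-$ for each role $r$, and $A?$ for each label $A$. Each $w\in\Delta^*$ defines a graph $P(w)$ with $(1,1)$-interface:

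- $P(\varepsilon)$ is one vertex, and $P(A?)$ is one vertex labelled $A$;
- $P(r)$ is an $r$-edge from the source to the target, and $P(r^-)$ is an $r$-edge in the other direction;
- $P(ww')=P(w)P(w')$.

A *$w$-walk* from $u$ to $v$ in $G$ is a homomorphism from $P(w)$ that sends the source to $u$ and the target to $v$. For a regular language $L\subseteq\Delta^*$, the atom $L(x,y)$ says that there is a $w$-walk from $x$ to $y$ with $w\in L$. A *UC2RPQ* is a finite disjunction of existentially quantified conjunctions of such atoms. Answer variables may repeat, and variables need not occur in atoms.

Throughout, $W\subseteq\Delta^*$ is a regular language that contains $\Delta$ and is closed under factors. A query is *$W$-rewritable* if it is equivalent to a UC2RPQ all of whose languages are subsets of $W$. The main choices are as follows.

| $W$ | Target language |
|---|---|
| $\Delta^*$ | UC2RPQs with vertex tests |
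| single letters and words without tests | UC2RPQs without tests in expressions, as in [CGM26] |
| single letters and words of forward roles | one-way UCRPQs |
| $\Delta\cup\{\varepsilon\}$ | UCQs |

**Example 2.1.** Consider the answer predicate $A$ of the rules
$$A(x)\leftarrow E(x),\qquad A(x)\leftarrow r(x,y)\wedge A(y)\wedge B(x).$$
With the rule $B(x)\leftarrow s(x,y)$, we obtain a query $Q_{\mathrm{comb}}$. It asks for an $r$-path to an $E$-vertex on which every vertex but the last has an outgoing $s$-edge. We will see that it is not rewritable.

With the rules $B(x)\leftarrow S(x)$ and $B(x)\leftarrow r(y,x)\wedge B(y)$ instead, the query is equivalent to
$$E(x)\ \vee\ \exists y,z\,\big(r^+(x,y)\wedge E(y)\wedge r^*(z,x)\wedge S(z)\big).$$
Both programs recurse through an edge and a conjunction, which the stratification of [CGM26] forbids.

### 2.2. Types

We use three *basic operations* on graphs with interfaces: disjoint union, identification of two interface vertices, and reordering, repeating or dropping interface entries. They suffice to express series composition and $K[D]$.

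**Definition 2.2.** A *type map* for $Q$ assigns a type $\mathrm{tp}(G)$ to each graph with interface so that:

1. there are finitely many types for each interface length;
2. $\mathrm{tp}(G)$ determines which interface entries are equal, and whether $G\in Q$;
3. the type of the result of a basic operation is determined by the types of its arguments.

Thus replacing a part of a graph by a part of the same type preserves membership in $Q$. Moreover, for each type $\tau$ the language
$$L_\tau=\{w\in W\mid \mathrm{tp}(P(w))=\tau\}$$
is regular. We use the following standard facts.

**Proposition 2.3** ([Mak04, CE12]).

1. Let $Q$ be defined by an MSO formula of quantifier rank $q$. The rank-$q$ MSO theory, with the interface entries as constants, is a type map for $Q$. The basic operations are computable on these types.
2. Every graph of treewidth at most $k$ with $p$ interface entries is built from one-vertex and one-edge graphs by basic operations, using interfaces of length $O(k+p)$.

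### 2.3. Recursive queries

A Datalog program with at most $k$ variables per rule has witnesses of treewidth $k$, namely the unfoldings of its derivations.

A *nested monadically defined query* [RK13] is a monadic Datalog program with a nullary goal. Its answer variables may occur as constants in all rules, and its rule bodies may use previously defined queries as atoms. These queries translate into both Datalog and MSO [RK13]. They include monadic Datalog and the *regular queries* of [RRV17], which close UC2RPQs under binary transitive closure.

A *pattern query* is given by a finite set of colours and a finite set of vertex-coloured graphs with $(d,0)$-interface, called *patterns*. It contains $G$ if, for every colouring of $G$, some pattern has a colour-preserving homomorphism to $G$. Pattern queries are MSO-definable. They are a notation for monadic disjunctive Datalog, and every ontology-mediated query with an $\mathcal{ALCHI}$ ontology and a UCQ translates effectively into one [BCLW14].

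**Remark 2.4.** We allow vertices that occur in no fact. For active-domain semantics, replace $Q$ by the query saying that the answer vertices occur in facts and that $Q$ holds on the active part. This preserves definability by patterns, in Datalog and in MSO. The new query is rewritable exactly when $Q$ is rewritable on sets of facts, because "$x$ occurs in a fact" is a UCQ.

## 3. Linearization

In Sections 3 and 4, $Q$ is a $d$-ary query with a fixed type map.

### 3.1. Wirings and cost

**Definition 3.1.** A *wiring* is a graph obtained from a finite set of *terminals*, which includes the interface vertices, by attaching finitely many *paths*. Each path is a fresh copy of some $P(w)$ with $w\in W$, attached between two terminals $u$ and $v$. We require $u=v$ if $w$ contains only tests.

The *cost* of $G\in Q$ is the least number of terminals of a wiring $H\in Q$ with $H\to G$.

The cost is finite, because $G$ is itself a wiring with one single-letter path for each fact.

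**Lemma 3.2.** Let $E$ and $E'$ be wirings with the same terminals and interface. Suppose that for every path of $E$, some path of $E'$ has the same ends and the same type. Then $K[E]\in Q$ implies $K[E']\in Q$.

*Proof.* Replace each path of $E$ by a copy of the corresponding path of $E'$. This preserves the type of $K[E]$. The result maps homomorphically to $K[E']$ by merging copies of the same path. ∎

The next proposition uses the familiar idea of a maximal under-approximation by path queries; compare [FMR25].

**Proposition 3.3.** $Q$ is $W$-rewritable if and only if the cost is bounded on $Q$.

*Proof.* ($\Rightarrow$): Let the rewriting have at most $m$ variables per disjunct, and let $G\in Q$. Take a match of a disjunct in $G$. Use the images of the variables as terminals, and attach one path for the walk matching each atom. This wiring maps to $G$. It satisfies the disjunct, so it is in $Q$.

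($\Leftarrow$): For a wiring $H\in Q$, let $\gamma_H$ have a variable $x_u$ for each terminal $u$, and an atom $L_\tau(x_u,x_v)$ for each path of type $\tau$ from $u$ to $v$. Its answer variables correspond to the sources of $H$.

If $H\to G$, then $G$ satisfies $\gamma_H$. Conversely, a match of $\gamma_H$ in $G$ gives a homomorphism to $G$ from a wiring obtained from $H$ by replacing paths with paths of the same types. That wiring is in $Q$, so $G\in Q$.

Let $Q_m$ be the disjunction of all $\gamma_H$ where $H\in Q$ has at most $m$ terminals. It is finite up to renaming variables and repeating atoms. We have shown that $Q_m\subseteq Q$, with equality when all costs are at most $m$. ∎

For MSO types, $Q_m$ is computable. By Lemma 3.2, it suffices to test wirings with at most one path for each triple $(u,\tau,v)$, using one fixed word from each non-empty $L_\tau$.

### 3.2. Replacing a graph by its walks

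**Definition 3.4.** The *linearization* $\mathrm{lin}(D)$ is the following wiring. It has the interface of $D$, and its terminals are the interface vertices. For each triple $(u,\tau,v)$ such that $u,v$ are terminals and $D$ has a walk from $u$ to $v$ with a word in $L_\tau$, it has one path from $u$ to $v$, carrying the word of such a walk.

We have $\mathrm{lin}(D)\to D$, and the type of $\mathrm{lin}(D)$ does not depend on the chosen words.

**Lemma 3.5 (Cutting lemma).** Let $H\in Q$ be a wiring with a homomorphism to $K[D]$ that sends no terminal to an inner vertex of $D$. Then $K[\mathrm{lin}(D)]\in Q$.

*Proof.* Each path of $H$ maps to a walk in $K[D]$ whose ends are not inner vertices of $D$. Cut its word at every position where the walk is not at an inner vertex of $D$.

All facts involving an inner vertex of $D$ come from $D$. Hence each piece is either one letter matched by a fact of $K$, or a walk in $D$ between two interface vertices. The words of the pieces are in $W$, since $W$ is closed under factors.

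Let $E$ be the wiring on the interface vertices of $D$ with one path for each piece of the second kind. Then $H\to K[E]$, so $K[E]\in Q$. Lemma 3.2 gives $K[\mathrm{lin}(D)]\in Q$. ∎

## 4. Pumps: A Decision Procedure

### 4.1. Pumps prevent rewriting

**Definition 4.1.** A *pump of width $n$* is a triple $(C,D,T)$ of graphs with $(d,n)$-, $(n,n)$- and $(n,0)$-interface such that
$$\mathrm{tp}(DD)=\mathrm{tp}(D),\qquad CDT\in Q,\qquad CD\,\mathrm{lin}(D)\,DT\notin Q.$$

**Lemma 4.2.** If $Q$ has a pump, then the cost is unbounded on $Q$.

*Proof.* For $N\ge1$, the graph $G_N=CD^{N+2}T$ has the type of $CDT$, so it is in $Q$. Suppose that a wiring in $Q$ with fewer than $N$ terminals maps to $G_N$.

The $N$ middle copies of $D$ have disjoint sets of inner vertices. Hence one of these sets contains no image of a terminal. By Lemma 3.5, $CD^i\,\mathrm{lin}(D)\,D^jT\in Q$ for some $i,j\ge1$. This graph has the type of $CD\,\mathrm{lin}(D)\,DT$, a contradiction. Thus $G_N$ has cost at least $N$. ∎

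**Example 4.3.** We give a pump for $Q_{\mathrm{comb}}$. Let $D_0$ be $P(r)$ with an $s$-edge from its source to a new vertex. As there are finitely many types, some $D=D_0^e$ with $e\ge2$ satisfies $\mathrm{tp}(DD)=\mathrm{tp}(D)$. Let $C$ be one vertex, and let $T$ be one vertex labelled $E$. Then $CDT\in Q_{\mathrm{comb}}$.

In $CD\,\mathrm{lin}(D)\,DT$, an $r$-path from the source to the $E$-vertex must cross $\mathrm{lin}(D)$ in $e$ steps, because $\mathrm{lin}(D)\to D$. It therefore passes through a non-terminal vertex of $\mathrm{lin}(D)$. That vertex has only two incident edges, and both belong to the $r$-path, so it has no $s$-edge. Hence $Q_{\mathrm{comb}}$ is not $W$-rewritable for any $W$.

### 4.2. Extracting a pump

For the converse, we need a class of decomposed graphs that is closed under linearizing a part.

**Definition 4.4.** Let $n\ge d$. An *$n$-assembly* is a finite rooted tree in which each node has at most two children and carries a wiring. This wiring has an *upper port*, and one *lower port* for each child. The ports are $n$-tuples of vertices, except that the upper port of the root is a $d$-tuple. The terminals are exactly the vertices in the ports.

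The *value* of the assembly is obtained by identifying each lower port with the upper port of the corresponding child. Its sources are the upper port of the root.

We call $Q$ *$n$-assembled* if for every $G\in Q$ there is an $n$-assembly whose value is in $Q$ and maps to $G$.

The value of an assembly with $s$ nodes is a wiring with at most $3ns$ terminals. Its treewidth is at most $3n+1$: take the terminals of each node as a bag, and traverse each path with two further vertices. The same bound holds for the value of a connected part of the assembly.

**Lemma 4.5.** If $Q$ has witnesses of treewidth $k$, then it is $(k+d+1)$-assembled.

*Proof.* Let $n=k+d+1$. Take a rooted tree decomposition of a witness, with at most two children per node, and add the sources to all bags. Enumerate each bag by an $n$-tuple.

The wiring at a node has as terminals its own bag and the bags of its children. The enumerations of these bags are its ports. It has one single-letter path for each fact within its own bag. Finally, add a new root whose vertices are the old root bag and whose upper port is the source tuple. The bags containing any given vertex form a subtree, so the value is the witness. ∎

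**Theorem 4.6 (Pump theorem).** Let $Q$ be $n$-assembled. The following are equivalent:

1. $Q$ is not $W$-rewritable;
2. $Q$ has a pump;
3. $Q$ has a pump of width $n$ whose three graphs have treewidth at most $3n+1$.

*Proof.* (3)$\Rightarrow$(2) is immediate. (2)$\Rightarrow$(1) follows from Lemma 4.2 and Proposition 3.3.

(1)$\Rightarrow$(3): For each $G\in Q$, choose an $n$-assembly with the fewest nodes among those whose value is in $Q$ and maps to $G$. The cost of $G$ is at most $3n$ times this number of nodes. By Proposition 3.3, the chosen assemblies have unbounded size, and hence unbounded height.

Take such an assembly, with value $H$. On one branch, choose non-root nodes $t_1,\dots,t_N$, each at least two levels below the previous one. We may take $N$ as large as we wish.

For $i<j$, let $D_{ij}$ be the value of the subtree at $t_i$ with the subtree at $t_j$ removed. Its sources are the upper port of $t_i$, and its targets are the lower port that faced $t_j$. Then $D_{ij}D_{jl}=D_{il}$. By Ramsey's theorem, there are $a<b<c<e$ such that all six graphs $D_{ij}$ with indices among them have the same type.

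Let $D=D_{bc}$. Let $C$ be the value of the part outside the subtree at $t_a$, and let $T$ be the value of the subtree at $t_e$. First,
$$\mathrm{tp}(DD)=\mathrm{tp}(D_{ab}D_{bc})=\mathrm{tp}(D_{ac})=\mathrm{tp}(D).$$
Second, $H=CD_{ae}T$ has the type of $CDT$, so $CDT\in Q$. Third, consider
$$H'=C\,D_{ab}\,\mathrm{lin}(D)\,D_{ce}\,T.$$
This is the value of the $n$-assembly in which the nodes of $D$ are replaced by one node carrying $\mathrm{lin}(D)$. The new assembly is smaller, since $D$ has at least two nodes. Also, $H'\to H\to G$. By minimality, $H'\notin Q$. As $H'$ has the type of $CD\,\mathrm{lin}(D)\,DT$, the triple $(C,D,T)$ is a pump. The treewidth bound was noted after Definition 4.4. ∎

### 4.3. Searching for a pump

The type of $D$ need not determine the type of $\mathrm{lin}(D)$, so we record more. Let $\mathcal N$ be a nondeterministic finite automaton (NFA) over $\Delta$. The *walk table* of $D$ is the set of tuples $(i,z,z',j)$ such that some walk from the $i$-th to the $j$-th interface entry has a word taking $\mathcal N$ from state $z$ to state $z'$. The *enriched type* of $D$ consists of its type and its walk table.

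Walk tables are computable along the basic operations. Disjoint union takes the union of the tables, and changing the interface reindexes the table. Identification takes a transitive closure, since a walk can be cut at its visits to the identified vertices.

**Theorem 4.7.** Given $W$, a number $k$, and an MSO formula defining a query $Q$ with witnesses of treewidth $k$, one can decide whether $Q$ is $W$-rewritable. If it is, one can compute a rewriting.

*Proof.* Use MSO types, and let $n=k+d+1$. Let $\mathcal N$ be the disjoint union of automata for the languages $L_\tau$. The enriched type of $D$ then determines $\mathrm{tp}(\mathrm{lin}(D))$ effectively.

Start with the enriched types of one-vertex and one-edge graphs, and close this set under the basic operations on interfaces of length $O(n)$. The computation terminates, and every enriched type found belongs to an actual graph. By Proposition 2.3(2), we find those of all graphs allowed in Theorem 4.6(3).

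The three conditions on a pump depend only on the enriched types of $C$, $D$ and $T$. We test all triples of width $n$. By Lemma 4.5 and Theorem 4.6, a triple passes if and only if $Q$ is not $W$-rewritable.

If no triple passes, test for $m=1,2,\dots$ whether $Q\subseteq Q_m$ on graphs of treewidth at most $k$. This is decidable by Proposition 2.3, since $Q_m$ is MSO-definable. Some $m$ succeeds by Proposition 3.3. For that $m$ we have $Q=Q_m$, because $Q$ has witnesses of treewidth $k$ and $Q_m$ is closed under homomorphisms. ∎

**Corollary 4.8.** $W$-rewritability is decidable, and a rewriting is computable, for queries given by a Datalog program together with an equivalent MSO formula. In particular, this holds for monadic Datalog, regular queries and nested monadically defined queries.

## 5. Adding Disjunction

Pattern queries can express non-3-colourability, so they need not have witnesses of bounded treewidth. The following theorem removes this difficulty. Its proof is in Section 7.

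**Theorem 5.1 (Width theorem).** There is an algorithm that, given a pattern query $Q$, either correctly reports that $Q$ is not equivalent to any UC2RPQ, or returns a number $k$ such that $Q$ has witnesses of treewidth $k$.

**Corollary 5.2.** $W$-rewritability is decidable, and a rewriting is computable, for monadic disjunctive Datalog and for ontology-mediated queries with an $\mathcal{ALCHI}$ ontology and a UCQ.

*Proof.* Translate the input into a pattern query and apply Theorem 5.1. If a number $k$ is returned, apply Theorem 4.7. ∎

## 6. Complexity

In this section, $W$ is any one of the four choices in Section 2.1.

### 6.1. Horn ontologies with atomic queries

An atomic query under a Horn-$\mathcal{ALCHI}$ ontology translates in exponential time into a program of the following form [EOSTX12]; see also [CGM26, Section 3]. There is a set $I$ of $\ell$ unary predicates, with $\ell$ polynomial in the input. It includes the data labels and two predicates $\mathit{Goal}$ and $\bot$. The rules have the forms
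$$A(x)\leftarrow A_1(x)\wedge\dots\wedge A_p(x),\qquad A(x)\leftarrow r(x,y)\wedge A'(y),$$
where $p\ge0$ and $r$ is a role or an inverse role. The query holds if $\mathit{Goal}$ is derivable at the source or $\bot$ is derivable somewhere. As usual, the data signature $\sigma$ is part of the input.

**Corollary 6.1.** $W$-rewritability of Horn-$\mathcal{ALCHI}$ atomic queries is in 2EXPTIME. It is EXPTIME-hard already for $\mathcal{ELI}$.

*Proof.* (In 2EXPTIME): Unfolding a derivation gives a tree-shaped witness, possibly with a separate isolated source. Such a graph is the value of a $1$-assembly whose nodes carry at most one fact. Hence the query is $1$-assembled.

We use smaller types than those of MSO. A *model* of $G$ assigns to each vertex a subset of $I\setminus\{\bot\}$ that contains its labels, so that all rules hold. Let $\mathrm{Mod}(G)$ be the set of restrictions of models to the interface tuple. Together with the equalities between interface entries, this is a type map. For interfaces of constant length, a type has $2^{O(\ell)}$ bits.

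We have $(s,s')\notin\mathrm{Mod}(P(w))$ exactly when the following holds. Starting from the labels of $P(w)$, the set $s$ at its source and the set $s'$ at its target, the rules yield $\bot$ somewhere, a fact outside $s$ at the source, or a fact outside $s'$ at the target.

These words are recognized by an NFA with $2^{O(\ell\log\ell)}$ states, by the usual construction for two-way alternating automata [GO14]. For each edge in turn, the NFA guesses a linearly ordered set of facts at its two ends. It checks that consecutive guesses agree on their common vertex, that each fact is given or follows from earlier ones, and that an offending fact occurs. Along a path, linear orders that agree on their overlaps extend to one linear order, so the guesses describe a derivation.

Let $\mathcal N_{s,s'}$ be the product of this NFA with an automaton for $W$. Let $\mathcal N$ be the disjoint union of all $\mathcal N_{s,s'}$. For $D$ with $(1,1)$-interface, a pair $(s_1,s_2)$ belongs to $\mathrm{Mod}(\mathrm{lin}(D))$ if and only if:

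- $s_1=s_2$ when the source and target of $D$ coincide; and
- for all $i,j\in\{1,2\}$, no walk in $D$ from entry $i$ to entry $j$ has a word accepted by $\mathcal N_{s_i,s_j}$.

Thus the enriched type of $D$ determines the type of $\mathrm{lin}(D)$. Enriched types have exponentially many bits, and the basic operations take exponential time. The search in Theorem 4.7, with $n=1$, therefore takes doubly exponential time.

(Hardness): It is EXPTIME-hard to decide whether an $\mathcal{ELI}$ ontology $\mathcal O$ entails $X_0\sqsubseteq Y$ for concept names $X_0,Y$ [BBL08]. Using fresh symbols, add the axioms
$$X\sqsubseteq X_0,\quad E\sqsubseteq A,\quad \exists r.A\sqcap\exists s.\top\sqsubseteq A,\quad X\sqcap A\sqsubseteq\mathit{Goal},\quad Y\sqsubseteq\mathit{Goal}.$$
Take the data signature $\{X,E,r,s\}$ and the query $\mathit{Goal}(x)$.

If the entailment holds, the query is equivalent to $X(x)$ or is always true, so it is rewritable. Otherwise, it is equivalent to $X(x)\wedge Q_{\mathrm{comb}}(x)$. Then Example 4.3, with the vertex of $C$ labelled $X$, gives a pump. ∎

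### 6.2. Nested queries

The non-elementary running time of Theorem 4.7 cannot be avoided. The lower bound uses nested counters in the style of Stockmeyer [Sto74], which [BKR14] used for containment of these queries. Here we must also make the queries that check the counters collectively equivalent to a UCQ.

**Corollary 6.2.** $W$-rewritability of nested monadically defined queries is TOWER-complete under elementary reductions.

*Proof.* (In TOWER): The translations into MSO and Datalog take elementary time. The number of enriched types is bounded by a tower of exponentials of elementary height, and so is the time to search them.

(Hardness): Let $N_0=2$ and $N_{i+1}=2^{N_i}$. Given $h$ in unary and a tiling system, it is TOWER-hard to decide whether the $N_h\times N_h$ square has a tiling with a prescribed corner tile. This follows from the standard encoding of machine computations; see [Sch16] for the class TOWER.

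Use labels $Z_0,Z_1,B_0,B_1$ and a role $e$. A vertex has *$0$-value* $j\in\{0,1\}$ if it is labelled $Z_j$. It has *$(i+1)$-value* $v<N_{i+1}$ if, for every $j<N_i$, it has an $e$-successor with $i$-value $j$ and label $B_b$, where $b$ is the $j$-th bit of $v$. Having a given value is expressed by a conjunctive query. A graph is *$i$-clean* if no vertex has two different $j$-values for any $j\le i$. Every graph is $(-1)$-clean.

Let $R$ range over five relations on numbers: equality $\mathrm{eq}$, inequality $\mathrm{neq}$, successor $\mathrm{succ}$, "both are zero" $\min$, and "both are maximal" $\max$. Each is recognized by a finite automaton reading pairs of bits, least significant first. We define queries $R_i(x,y)$ such that:

> On $(i-1)$-clean graphs, $R_i(x,y)$ holds if and only if $x$ and $y$ have $i$-values related by $R$.

The query $R_0$ is a UCQ. The program for $R_{i+1}(x,y)$ moves through $e$-successors $p$ of $x$. It starts where $\min_i(p,p)$ holds, advances along $\mathrm{succ}_i$, and ends where $\max_i(p,p)$ holds. At each $p$, it chooses an $e$-successor $p'$ of $y$ with $\mathrm{eq}_i(p,p')$. It feeds a bit label of $p$ and a bit label of $p'$ to the automaton for $R$, whose states are its unary predicates.

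On an $i$-clean graph, the visited vertices have $i$-values $0,\dots,N_i-1$ in this order. This proves the displayed property by induction.

Let $\mathit{Amb}=\bigvee_{i\le h}\exists x\,\mathrm{neq}_i(x,x)$. Considering the least level at which a graph is not clean shows that $\mathit{Amb}$ holds exactly on graphs that are not $h$-clean. Hence it is equivalent to a UCQ.

A *cell* is a vertex with a tile label and two outgoing edges, with special roles, to its coordinates. Let $\mathit{Tile}_t(x,y)$ say that some cell has tile $t$ and coordinates that are $\mathrm{eq}_h$-related to $x$ and $y$. Define two Boolean queries:

- $\mathit{Full}$ scans $y$ from $\min_h$ to $\max_h$ along $\mathrm{succ}_h$. For each $y$ it scans $x$ in the same way and checks $\bigvee_t\mathit{Tile}_t(x,y)$.
- $\mathit{Err}$ says that two adjacent positions have incompatible tiles, or that the corner has a wrong tile.

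The query $\mathit{Err}$ is an existential positive combination of facts and queries $R_h$. So $\mathit{Amb}\vee\mathit{Err}$ is equivalent to a UCQ. An $h$-clean graph satisfying $\mathit{Full}\wedge\neg\mathit{Err}$ yields a tiling. Conversely, a tiling yields such a graph $G_0$, by representing each coordinate as a tree.

Using fresh symbols for $Q_{\mathrm{comb}}$, put
$$Q(x)=\mathit{Amb}\vee\mathit{Err}\vee\big(\mathit{Full}\wedge Q_{\mathrm{comb}}(x)\big).$$
If no tiling exists, then $Q$ is equivalent to $\mathit{Amb}\vee\mathit{Err}$, so it is rewritable. If a tiling exists, add $G_0$ disjointly to $C$ in Example 4.3. On the resulting graphs $Q$ agrees with $Q_{\mathrm{comb}}$, so we obtain a pump for $Q$. The reduction is elementary, and TOWER is closed under complement. ∎

## 7. Proof of Theorem 5.1: The Width Theorem

We pass from patterns to finite constraint templates, following the use of high girth in [FV98, FKL19]. The new step is Lemma 7.5, which transfers a wiring to the constraint instance while controlling both girth and treewidth.

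### 7.1. Constraint templates

An *instance* is a finite set of facts over a finite signature of arbitrary positive arities. Its *incidence graph* is the bipartite multigraph whose nodes are its elements and its facts, with one edge for each position of each fact. Its *girth* is half the length of a shortest cycle in this graph. For a finite set $\mathcal T$ of instances, called *templates*, $I\not\to\mathcal T$ means that $I$ maps to none of them.

**Proposition 7.1** ([FV98], in the form of [FKL19, Section 3]). From a Boolean monadic disjunctive Datalog program $\Pi$, one can compute a number $g\ge1$, a finite set $\mathcal F$ of instances with enumerated elements, and a finite set $\mathcal T$ of templates with the following properties.

The templates have a relation $R_F$ for each $F\in\mathcal F$, whose arity is the number of elements of $F$. For an instance $J$ of $\Pi$, let $J^\sharp$ contain $R_F(\bar b)$ whenever $\bar b$ is the image tuple of a homomorphism $F\to J$. For an instance $I$ over the relations $R_F$, let $I^\flat$ contain the facts of $F$ instantiated by $\bar b$, for each $R_F(\bar b)\in I$. Then:

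- (a) $J\models\Pi$ if and only if $J^\sharp\not\to\mathcal T$;
- (b) $I\not\to\mathcal T$ implies $I^\flat\models\Pi$;
- (c) if $I$ has girth greater than $g$, then $I^\flat\models\Pi$ implies $I\not\to\mathcal T$.

**Proposition 7.2** ([FV98]). If $I\not\to\mathcal T$, then for every $g$ there is $I'\to I$ of girth greater than $g$ with $I'\not\to\mathcal T$.

A template $T$ has *bounded width* if there is $k$ such that every $I\not\to T$ admits $I'\to I$ of treewidth at most $k$ with $I'\not\to T$.

**Proposition 7.3** ([BK14, Bar16]; see [BKL08] for the equivalent notions of width). It is decidable whether a template has bounded width. If it does and its arities are at most $\rho$, then $k=\rho+2$ suffices.

### 7.2. Removing the answer vertices

Let $Q$ be a $d$-ary pattern query. Let $\alpha$ range over the finitely many graphs with $(d,0)$-interface and no inner vertex, up to isomorphism.

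Extend $\sigma$ by a dummy label, and by labels $r_a$ and $r_a^-$ for each role $r$ and each vertex $a$ of $\alpha$. For an instance $J$ over this signature, let $\alpha[J]$ be the disjoint union of $\alpha$ and the elements and $\sigma$-facts of $J$. Add an edge $r(v,a)$ for each fact $r_a(v)$, and an edge $r(a,v)$ for each fact $r_a^-(v)$. The dummy label allows $J$ to mention otherwise isolated vertices.

Every graph with $(d,0)$-interface is of the form $\alpha[J]$. Moreover, $J\to J'$ implies $\alpha[J]\to\alpha[J']$.

Suppose that $\alpha\notin Q$. Then the condition $\alpha[J]\in Q$ is a Boolean pattern condition on $J$. Indeed, let each new colour also record a colouring of $\alpha$ to which no pattern maps. Any two vertices that disagree on this record form a new pattern. Replace each old pattern by the finitely many remainders obtained by mapping a part of it, including its sources, into the coloured $\alpha$. Edges between the remainder and $\alpha$ become the new labels. We thus obtain a Boolean monadic disjunctive Datalog program $\Pi_\alpha$ with
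$$J\models\Pi_\alpha\iff\alpha[J]\in Q.$$

Apply Proposition 7.1 to $\Pi_\alpha$. As long as one template maps to another, delete the former. This does not change the relation $I\not\to\mathcal T$. Call the resulting set $\mathcal T_\alpha$, and let $\rho$ bound all arities over all $\alpha\notin Q$.

The algorithm tests whether every template in every $\mathcal T_\alpha$ has bounded width. If so, it returns $\rho+d+2$. Otherwise, it reports that $Q$ is not rewritable. Lemmas 7.4 and 7.6 justify the two answers.

**Lemma 7.4.** If all these templates have bounded width, then $Q$ has witnesses of treewidth $\rho+d+2$.

*Proof.* Let $\alpha[J]\in Q$. If $\alpha\in Q$, then $\alpha$ is a suitable witness.

Otherwise $J^\sharp\not\to\mathcal T_\alpha$ by (a). For each $T\in\mathcal T_\alpha$, choose $I_T\to J^\sharp$ of treewidth at most $\rho+2$ with $I_T\not\to T$. Let $I$ be their disjoint union. Then $I\not\to\mathcal T_\alpha$, so $\alpha[I^\flat]\in Q$ by (b).

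We have $I^\flat\to J$, and hence $\alpha[I^\flat]\to\alpha[J]$. Adding the vertices of $\alpha$ to all bags of a tree decomposition of $I$ gives one of $\alpha[I^\flat]$ with the required width. ∎

### 7.3. Folding a wiring

The *cycle rank* of a multigraph is its number of edges, minus its number of nodes, plus its number of components. We use the graph foldings of Stallings [Sta83].

**Lemma 7.5.** Let $H$ be a wiring with at most $m$ paths. Let $I$ have girth greater than $g\ge1$, and suppose that $H\to\alpha[I^\flat]$. Then there is $I'\to I$ of girth greater than $g$ and treewidth at most $m+\rho$ with $H\to\alpha[I'^\flat]$.

*Proof.* Let $h$ be the given homomorphism. We may assume that it sends into $\alpha$ every vertex that occurs in no fact. Let $U$ be the set of vertices that it sends outside $\alpha$.

Consider a fact $f$ of $H$ containing a vertex of $U$. Its image is generated by some fact $e(f)$ of $I$. For each vertex $v\in U$ of $f$, the element $h(v)$ occurs in $e(f)$. It occurs at exactly one position, since $I$ has girth greater than $1$.

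Let $X$ be the subgraph of the incidence graph of $H$ induced by $U$ and these facts. Attaching a path raises the cycle rank by at most one, so $X$ has cycle rank at most $m$. The assignments $v\mapsto h(v)$ and $f\mapsto e(f)$ define a map from $X$ to the incidence graph of $I$.

For each $f$ and each position of $e(f)$ not yet represented at $f$, add an edge from $f$ to a new leaf. Extend the map accordingly. The cycle rank is unchanged.

Now, while two distinct edges have a common endpoint and the same image, identify them and their other endpoints. Each step removes one edge and at most one node, and preserves the number of components. So the cycle rank never increases.

At the end, each fact node has exactly one edge for each position of its image. The graph is therefore the incidence graph of an instance $I'$ with $I'\to I$. We check the three properties.

- **Girth.** Adjacent edges have distinct images. A cycle therefore maps to a closed walk without backtracking, which contains a cycle of no greater length. Hence $I'$ has girth greater than $g$.
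- **Treewidth.** Deleting at most $m$ edges leaves a forest. Use the elements of each fact as a bag, and add to all bags the elements incident to the deleted edges. The width is at most $m+\rho$.
- **Homomorphism.** Send each $v\in U$ to its class, and send the other vertices as $h$ does. The fact of $I'$ arising from $f$ has the relation of $e(f)$, with the classes of the $U$-vertices of $f$ at the appropriate positions. It therefore generates the required image of $f$. ∎

**Lemma 7.6.** If $Q$ is equivalent to a UC2RPQ, then every $T\in\mathcal T_\alpha$ has bounded width.

*Proof.* Let the UC2RPQ have at most $m$ atoms per disjunct, and take $W=\Delta^*$. Let $I\not\to T$.

The disjoint union $I\sqcup T$ does not map to $T$. It maps to no other template either, because $T$ does not. By Proposition 7.2, there is $I_1\to I\sqcup T$ of girth greater than $g$ with $I_1\not\to\mathcal T_\alpha$. By (b), $\alpha[I_1^\flat]\in Q$.

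As in Proposition 3.3, a match of the UC2RPQ gives a wiring $H\in Q$ with at most $m$ paths and $H\to\alpha[I_1^\flat]$. Lemma 7.5 gives $I_2\to I_1$ of girth greater than $g$ and treewidth at most $m+\rho$, with $H\to\alpha[I_2^\flat]$. Thus $\alpha[I_2^\flat]\in Q$, and (c) gives $I_2\not\to T$.

Under $I_2\to I\sqcup T$, each component maps into $I$ or into $T$. Let $I_3$ be the union of the components that map into $I$. Then $I_3\to I$ and $I_3\not\to T$. Its treewidth is at most $m+\rho$, which does not depend on $I$. ∎

Lemmas 7.4 and 7.6, together with Proposition 7.3, prove Theorem 5.1.

## 8. Conclusion

For MSO-definable queries with witnesses of bounded treewidth, pumps are the only obstacle to rewriting into UC2RPQs (Theorem 4.6). This gives a decision procedure for regular queries and, with the width theorem, for $\mathcal{ALCHI}$ ontologies with UCQs (Corollaries 4.8 and 5.2).

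### Related and future work

*Boundedness.* For $W=\Delta\cup\{\varepsilon\}$, linearization simply deletes the inner vertices. We then recover decidability of UCQ-rewritability, which was known for the concrete languages considered here [CGKV88, FKL19, BBV16]. Pumping and Ramsey arguments are standard in this area; see, for example, [LS22]. For UC2RPQs, deletion is no longer the right test, because the walks through the deleted part remain available. Assemblies let us retain these walks without increasing the width.

*Dualities.* Erdős, Tardif and Tardos [ETT12] describe constraint problems whose obstructions form a regular family of caterpillars. Wirings differ in that they may contain cycles but have boundedly many branching vertices. Corollary 5.2 includes deciding whether the complement of a finite constraint problem with unary and binary relations is a UC2RPQ.

*Nested path queries.* Our target is the UC2RPQ fragment of GQL. Nested path queries, which are used in [ABO26, LAOO26], are more expressive; for example, they express $Q_{\mathrm{comb}}$. Our results do not decide rewritability into that larger fragment.

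*Exact complexity.* Corollary 6.1 leaves a gap between EXPTIME and 2EXPTIME. The additional exponential comes from recording all walks through a graph. We also leave open the exact complexity for monadic Datalog, for regular queries and for disjunctive programs.
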